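# Duality for quantizations of finite-dimensional Lie bialgebras: two copies of the Grothendieck–Teichmüller group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov and Živković proved that edge reversal acts trivially on oriented graph cohomology. They deduced that the Grothendieck–Teichmüller action on Lie bialgebras, and every universal quantization, commute with duality. They conjectured that both conclusions fail when traces are allowed. We prove both conjectures in a stronger form. The group $GRT_1\times GRT_1$ embeds in the outer automorphism group of the wheeled prop of ordinary Lie bialgebras. It acts freely on equivalence classes of universal quantizations of finite-dimensional Lie bialgebras, and duality exchanges its two factors. The Merkulov–Živković case is exactly the diagonal.

## 1. Introduction

### 1.1 Setting

The ground field $\mathbb K$ has characteristic zero. Let $\mathsf{LB}$ be the prop of Lie bialgebras, generated by a bracket $\mu$ and a cobracket $\delta$ on an object $V$. Its wheeled closure $\mathsf P$ governs finite-dimensional Lie bialgebras. The space $\mathsf P(m,n)$ is spanned by diagrams with $m$ outputs and $n$ inputs, modulo the Lie bialgebra relations. Diagrams may be disconnected and may contain directed cycles. The *order* of a diagram is its number of vertices, and a hat denotes completion with respect to order.

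Let $\mathrm{Aut}_1$ be the group of continuous automorphisms of $\widehat{\mathsf P}$ that fix $\mu,\delta$ modulo order $\ge2$. The *inner* automorphisms are
$$\theta_a(f)=a^{\otimes m}f\,(a^{-1})^{\otimes n},\qquad a\in\widehat{\mathsf P}(1,1),\quad a=\mathrm{id}+(\text{positive order}).$$
The quotient group is $\mathrm{Out}_1$.

A *quantization* is a bialgebra structure $Q=(M,\Delta)$ on the symmetric algebra $S(V)$, with components in $\widehat{\mathsf P}$, such that:

- its part of order zero is the standard structure;
- modulo order $\ge2$, the component $V^{\otimes2}\to V$ of $M-M^{op}$ is $\mu$, and the component $V\to V^{\otimes 2}$ of $\Delta-\Delta^{op}$ is $\delta$.

We write $Q\sim Q'$ if $Q'=u\cdot Q$ is the conjugate of $Q$ by an operator $u=\mathrm{id}+(\text{positive order})$ on $S(V)$ with components in $\widehat{\mathsf P}$. This is gauge, or homotopy, equivalence. A quantization is *wheel-free* if it comes from one over $\widehat{\mathsf{LB}}$. Such quantizations exist [EK] and apply in infinite dimensions as well.

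The dualities $\mathfrak g\mapsto\mathfrak g^*$ and $\mathfrak g\mapsto\mathfrak g^{*cop}$ are expressed by anti-automorphisms $t,j$ of $\widehat{\mathsf P}$:
$$t(\mu)=\delta,\quad t(\delta)=\mu,\qquad j(\mu)=\delta,\quad j(\delta)=-\mu .$$
Using the standard self-duality of the symmetric bialgebra, put
$$Q^*=(t\Delta,\;tM),\qquad Q^\vee=((j\Delta)^{op},\;jM).$$
Thus $Q^\vee\sim Q$ means that $Q(\mathfrak g^{*cop})\cong Q(\mathfrak g)^{*cop}$ universally. We will see that the edge reversal $\iota$ of [MŽ], with its signs, corresponds to $j$.

### 1.2 Previous results

Let $O$ be the oriented graph complex $\mathsf{OGC}_3$ in loop orders $\geq 2$. Let $D^{st}\supset O$ be the complex of directed graphs with a source and a sink. Both are recalled in §2.

1. Willwacher [W1, W2] proved that $H(O)\cong H(\mathsf{GC}_2)$, and that $H^0(O)\cong\mathfrak{grt}_1$ as Lie algebras. Merkulov and Willwacher [MW1, MW2] showed that $GRT_1=\exp H^0(O)$ acts faithfully on $\widehat{\mathsf{LB}}$ by outer automorphisms, and transitively on equivalence classes of wheel-free quantizations.

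2. The main theorem of [MŽ] says that $\iota$ is the identity on oriented graph cohomology. Hence the $GRT_1$-action and all wheel-free quantizations commute with duality. For Etingof–Kazhdan quantizations, $Q^\vee\sim Q$ was proved earlier by Enriquez and Geer [EG]. The introduction of [MŽ] conjectures that both conclusions fail for wheeled closures.

3. Živković proved $H^0(D^{st})\cong\mathfrak{grt}_1\oplus\mathfrak{grt}_1$; see Merkulov [M], who extended this to other degrees. Frost [F] found these two copies in the derivation complex of the wheeled properad of *strongly homotopy* Lie bialgebras. Together with [MŽ], this gives the strongly homotopy half of the first conjecture.

Wheeled closure does not preserve quasi-isomorphisms [MMS]. So item 3 does not show that either copy acts nontrivially on $\mathsf P$ or on quantizations. To my knowledge, the first conjecture for ordinary Lie bialgebras and the conjecture on quantizations have remained open.

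### 1.3 New results

Let $\mathrm{Def}(\mathsf P)$ be the deformation complex of the universal Lie bialgebra in $\widehat{\mathsf P}$ (see §3).

**Theorem A.** *For every $k\ge0$, evaluation of graphs gives an injection*
$$H^k(O)\oplus H^k(O)\cong H^k(D^{st})\hookrightarrow H^{k+3}(\mathrm{Def}(\mathsf P)).$$
*The involution $\iota$ exchanges the two summands. Its fixed classes are exactly the oriented ones.*

The new assertion here is injectivity. Let $g\mapsto\bar g$ be the automorphism of $GRT_1$ acting on its Lie algebra by $(-1)^\ell$ in loop order $\ell$.

**Theorem B.** *There is an injective homomorphism $GRT_1\times GRT_1\to\mathrm{Out}_1$, $(g,h)\mapsto\theta_{g,h}$. On the diagonal it is induced by the usual action on $\widehat{\mathsf{LB}}$. It satisfies*
$$j\theta_{g,h}j^{-1}=\theta_{h,g},\qquad t\theta_{g,h}t^{-1}=\theta_{\bar h,\bar g}.$$

**Theorem C.** *The group $GRT_1\times GRT_1$ acts freely on equivalence classes of quantizations. Fix a wheel-free $Q_0$ and put $Q_{g,h}=\theta_{g,h}Q_0$. Then:*

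- *(a) $Q_{g,h}^\vee\sim Q_{h,g}$.*
- *(b) The following are equivalent: $g=h$; $Q_{g,h}^\vee\sim Q_{g,h}$; $Q_{g,h}$ is equivalent to a wheel-free quantization.*
- *(c) One can choose $Q_0$ so that also $Q_{g,h}^*\sim Q_{\bar h,\bar g}$.*

For $g\ne1$, the class $\theta_{g,1}$ commutes with neither duality. With $Q_0$ as in (c), the quantization $Q_{g,1}$ is not equivalent to a self-dual one under either duality. This proves both conjectures of [MŽ]. Theorem C also shows that inequivalent wheel-free quantizations stay inequivalent when the equivalence may use traces.

The proof specializes to triangular Lie bialgebras. Their prop is itself wheeled, with directed cycles set to zero, and has a resolution that remains exact in every loop order (§4). From this resolution we can read off Kontsevich's graph complex (§5).

Throughout, chain maps may commute with differentials up to a sign depending only on the degree.

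## 2. Graph complexes

Let $D$ be spanned by connected directed graphs of loop order $\ell\ge2$, completed with respect to $\ell$. Univalent vertices are excluded, as are bivalent vertices with one incoming and one outgoing edge. Loops and multiple edges are allowed. Vertices are odd, and a graph with $v$ vertices and $e$ edges has degree $3(v-1)-2e$. Vertex splitting $\partial$ and insertion make $D$ a dg Lie algebra.

Let $D^s$, $D^t$ and $O$ be the subalgebras of graphs with a source, with a sink, and with no directed cycle, respectively. Put
$$D^{st}=D^s\cap D^t,\qquad N=D/D^s .$$
Reversing all edges defines two involutive automorphisms of $D$:
$$\iota\Gamma=(-1)^{v+1}\Gamma^{rev},\qquad T\Gamma=(-1)^e\Gamma^{rev}=(-1)^\ell\iota\Gamma .$$

Let $G$ be Kontsevich's complex of connected undirected graphs with all valences at least 3, loops allowed. Its edges are odd and its degree is $2(v-1)-e$.

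The next proposition collects results of [Ž, MŽ, W1, M]. We give a short proof, using the skeleton method of [Ž], because we need its details.

**Proposition 2.1.**

1. *The inclusions $O\to D^s$ and $O\to D^t$ are quasi-isomorphisms.*
2. *$\iota$ is the identity on $H(O)$.*
3. *$H^k(D)=0$ for $k\ge-2$.*
4. *For $k\ge0$, the inclusions induce $H^k(D^{st})\cong H^k(D^s)\oplus H^k(D^t)\cong H^k(O)^{\oplus2}$. Under this isomorphism, $H^k(O)$ is the diagonal and $\iota$ exchanges the summands.*

*Proof.* Fix $\ell$. Erasing bivalent vertices and directions turns a graph into its *skeleton* $\Phi$. Let $W$ and $E$ be the vertex and edge sets of $\Phi$, and now write $v=|W|$, $e=|E|$. Then $e>v$ and $2e\ge3v$.

The filtration by $v$ is finite. Up to degree shifts, its associated graded complex is
$$\bigoplus_\Phi\big(\det W\otimes Y^{\otimes E}\big)_{\mathrm{Aut}\,\Phi}.$$
Here $Y$ is spanned by paths with alternating directions, two of each length $\ge1$. The differential $\partial_0$ of a path is the signed sum of its two extensions, one at each end. Between consecutive lengths it is therefore a $2\times2$ matrix with entries $\pm1$. Since $\partial_0^2=0$, each of these matrices has rank one.

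Let $a,b$ be the paths of length one. Turning a path end for end exchanges them and fixes both paths of length two. So $\partial_0a=\partial_0b=:c$. The inclusions $\langle a,b,c\rangle\subset Y$ and $\mathbb Kc\subset Y^{\ge2}$ are quasi-isomorphisms.

Put $A=\langle a,b,c\rangle^{\otimes E}$. It has a basis of partial orientations $S$ of $\Phi$, with undirected edges labelled $c$. Grade it homologically by the number $|S|$ of directed edges. Its homology is one-dimensional and lies at $|S|=e$. This is graph degree $3(v-1)-2e\le-3$, which proves (3).

For $U\subset W$, let $A_U$ be spanned by the $S$ with no edge pointing into a vertex of $U$. Put $A^s=\sum_{u}A_{\{u\}}$. Let $A^o\subset A^s$ be spanned by the $S$ with no directed cycle.

A graph without sources uses only the paths $a$, $b$ and $\to\bullet\leftarrow$. So the quotient of $Y^{\otimes E}$ corresponding to $N$ is $A/A^s$. By the five lemma, $A^s$ maps quasi-isomorphically to the sourced part of $Y^{\otimes E}$. Likewise $A^o$ maps quasi-isomorphically to the oriented part. To see this, filter by the number of paths of length one; longer paths cannot lie on a directed cycle.

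There is an exact inclusion–exclusion sequence
$$0\to A_W\otimes\det W\to\cdots\to\bigoplus_{|U|=2}A_U\otimes\det U\to\bigoplus_{|U|=1}A_U\to A^s\to0 .$$
Indeed, for each $S$ it is the augmented chain complex of a simplex. The complexes $A_U\cap A^o$ give the same sequence for $A^o$.

Suppose $\emptyset\ne U\ne W$, and choose an edge joining $u\in U$ to $w\notin U$. It has two permitted states, $c$ and $u\to w$. Switching between them never creates a directed cycle, because nothing points into $u$. Hence $A_U$ and $A_U\cap A^o$ are acyclic. Since $A_W$ is spanned by $S=\emptyset$, we obtain, equivariantly for $\mathrm{Aut}\,\Phi$,
$$H(A^o)\xrightarrow{\ \sim\ }H(A^s)\cong A_W\otimes\det W,\quad\text{located at }|S|=v-1. \tag{2.1}$$
This proves (1) for $D^s$, and reversal gives it for $D^t$.

We have $Ta=-b$ and $Tb=-a$, hence $Tc=-c$. Thus $\iota=(-1)^{v-1}\sigma$ on $A^o$, where $\sigma$ reverses partial orientations. The only basis element fixed by $\sigma$ is $S=\emptyset$, so its supertrace is 1. By (2.1), $\sigma$ acts on homology by $(-1)^{v-1}$. Therefore the $(-1)$-eigenspace of $\iota$ is acyclic, proving (2).

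Finally, a graph with no source and no sink is at least trivalent. So $D/(D^s+D^t)$ lies in degrees $\le-3$. By (3), $H^k(D^s+D^t)=0$ for $k\ge-1$. The Mayer–Vietoris sequence gives the isomorphism in (4). The remaining claims follow from (1), (2) and $\iota D^s=D^t$. ∎

**Lemma 2.2.** *Let $\kappa:N\to G$ be a chain map of degree one with the following property. A graph with skeleton $\Phi$ maps to $\pm\Phi$ if each skeleton vertex has exactly one incoming edge, and to zero otherwise. Then $\kappa$ is injective on $H^k$ for $k\ge-2$.*

*Proof.* Use the same filtration; the associated graded differential of $G$ is zero. By (2.1) and $e>v$, the homology of $A/A^s$ consists of two lines, at $|S|=e$ and $|S|=v$. The element $c$ is odd and invariant under flipping its edge, so $A_W\cong\det E$. After tensoring with $\det W$, the second line is therefore the representation $\det E$ of $\mathrm{Aut}\,\Phi$. Its coinvariants are nonzero exactly when $\Phi\ne0$ in $G$.

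The basis elements of $A/A^s$ with $|S|=v$ are those with one incoming edge at each vertex. They are cycles, and each maps to $\pm\Phi$. Thus $\kappa$ identifies the coinvariants of the second line with $\mathbb K\Phi\subset G$. The first page for $\ker\kappa$ consists only of the lines at $|S|=e$, which have degree $\le-3$. ∎

## 3. Evaluating graphs

We recall the standard action of graphs on the big bracket algebra (cf. [MW1, F]). For a dg wheeled prop $\mathsf R$, put
$$B(\mathsf R)=\prod_{m,n\ge0}\big(\mathsf R(m,n)\otimes\mathrm{sgn}_m\otimes\mathrm{sgn}_n\big)_{S_m\times S_n}[-m-n].$$
In index notation, its elements are series in variables $x^a$ (inputs) and $\xi_a$ (outputs) of degree 1, with coefficients in $\mathsf R$. It has a Poisson bracket of degree $-2$ that pairs $x^a$ with $\xi_a$ symmetrically.

A directed graph acts by placing an element of $B(\mathsf R)$ at each vertex, applying
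$$\sum_a\frac{\partial}{\partial\xi_a^{(u)}}\frac{\partial}{\partial x^{a}_{(w)}}$$
for each edge $u\to w$, and multiplying. If $H$ has degree 3 and $dH+\frac12\{H,H\}=0$, then
$$\mathrm{ev}_H(\Gamma)=\Gamma(H,\dots,H)$$
is a chain map of degree 3 into $(B(\mathsf R),\,d+\{H,-\})$. It is natural in $(\mathsf R,H)$.

In our examples $H$ is a sum of trees, each with at least three legs. The connected diagrams of loop order $\ell$ then span a direct summand $B_\ell(\mathsf R)$ of this complex. It receives the graphs of loop order $\ell$.

For $\widehat{\mathsf P}$ we take
$$H_0=\mu+\delta=\tfrac12c_{ab}^c\,x^ax^b\xi_c+\tfrac12f^{ab}_c\,\xi_a\xi_bx^c .$$
The complex $\mathrm{Def}(\mathsf P)$ is the part of $B(\widehat{\mathsf P})$ with $m,n\ge1$. Every term of $H_0$ contains both an $x$ and a $\xi$. Hence $\mathrm{ev}=\mathrm{ev}_{H_0}$ maps $D^{st}$ into $\mathrm{Def}(\mathsf P)$.

Let $\Sigma$ apply $t$ to coefficients and exchange $x^a$ with $\xi_a$. It preserves the Poisson bracket, $H_0$ and $\mathrm{Def}(\mathsf P)$. Since odd derivatives anticommute, it turns each edge operator into minus the reversed one. Therefore
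$$\Sigma\,\mathrm{ev}(\Gamma)=\mathrm{ev}(T\Gamma). \tag{3.1}$$

## 4. The universal triangular $r$-matrix

Let $\mathcal T$ be the prop generated by a Lie bracket $\mu$ and skew-symmetric elements $\tau_k\in\mathcal T(k,0)$ of degree $2-k$, for $k\ge2$. Write
$$\tau=\sum_k\tau_k(\xi),\qquad \pi_{ab}=c_{ab}^c\xi_c,\qquad \partial^a=\partial/\partial\xi_a .$$
The series $\tau$ has total degree 2. Define $d\mu=0$ and
$$d\tau=\tfrac12\{\tau,\{\tau,\mu\}\}=\pm\tfrac12\,\pi_{ab}\,\partial^a\tau\,\partial^b\tau. \tag{4.1}$$
This is the Maurer–Cartan equation for the Schouten bracket on $\Lambda V$, so $d^2=0$. A diagram of $\mathcal T$ consists of one Lie tree at each output, whose leaves are inputs or legs of $\tau$-vertices.

The prop $\mathcal T$ becomes a dg wheeled prop if every contraction creating a directed cycle is set to zero. Indeed, in its wheeled closure, following arrows from any edge gives a unique path. A diagram has a directed cycle exactly when some such path never reaches an output. This property is preserved by the Jacobi relation, by $d$, and by products and contractions. Such diagrams therefore span a dg ideal, and the quotient is $\mathcal T$.

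Let $\mathsf T=H^0(\mathcal T)$. This is the prop of Lie algebras with a skew solution $r=\tau_2$ of the classical Yang–Baxter equation.

**Proposition 4.1.** *The projection $\mathcal T\to\mathsf T$ is a quasi-isomorphism.*

The leading terms used below correspond to the descending normal forms for flat virtual tangles [C]. See [BEER, K] for related results on algebras and dioperads. We need exactness in all loop orders, and prove it directly.

*Proof.* **Reduction to words.** Define $\mathcal A(m,n)$ like $\mathcal T(m,n)$, with associative words in place of Lie trees and commutators in place of brackets. The Poincaré–Birkhoff–Witt projection $U(\mathfrak l)\to\mathfrak l$ is natural in the Lie algebra $\mathfrak l$. It therefore commutes with substituting a bracket for a letter. So $\mathcal T(m,n)$ is a direct summand of the complex $\mathcal A(m,n)$. It suffices to show that the latter has cohomology only in degree zero.

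Write the $m$ words on one line, with separators between them. A basis element $X$ is a row of separators, inputs and *points*. The points are partitioned into blocks of size at least 2, one for each $\tau$-vertex.

By (4.1), the terms of $dX$ arise as follows, each with a nonzero coefficient. Choose a block $I$, a point $p\in I$, and an ordered decomposition $I\setminus p=I'\sqcup I''$ into nonempty sets. Replace $p$ by adjacent points $p'<p''$, and replace $I$ by the blocks $I_1=I'\cup p'$ and $I_2=I''\cup p''$. Call the term *leading* if $I'<p<I''$.

The differential preserves $\sum_I(|I|-1)$. Fix this number, so that the complex is finite-dimensional.

**A filtration.** Associate a chord diagram $\chi(X)$ to $X$. Split each interior point of each block into two adjacent points, and replace a block of size $k$ by the resulting chain of $k-1$ consecutive chords.

Let $w(X)$ be the word that records left ends of chords by $\mathtt L$ and right ends by $\mathtt R$, and retains inputs and separators. Thus the minimum of a block contributes $\mathtt L$, its maximum $\mathtt R$, and each interior point $\mathtt{RL}$. All these words have the same length. Order them lexicographically, with $\mathtt L$ the largest letter.

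Leading terms preserve $\chi(X)$. Every other term strictly increases $w(X)$, by one of two cases.

- *$I''$ has a point to the left of $p$.* Put $q=\max(\min I_1,\min I_2)$, so $q\le p'$. Nothing changes to the left of $q$. The old point at $q$ was not the minimum of $I$, so its contribution began with $\mathtt R$. The new letter there is $\mathtt L$.

- *$I''$ lies to the right of $p$, and $I'$ has a point to the right of $p$.* Then $p'$ contributes what $p$ did, and $p''$ contributes an additional $\mathtt L$. The later point $\min(\max I_1,\max I_2)$ changes from $\mathtt{RL}$ to $\mathtt R$. So a word $\alpha\beta\mathtt{RL}\gamma$ becomes $\alpha\mathtt L\beta\mathtt R\gamma$. This is larger, since the run of $\mathtt L$'s following $\alpha$ is longer.

**The associated graded complex.** For the filtration by $w$, it splits over chord diagrams $\chi$. Let $J$ be the set of places in $\chi$ where a right end is immediately followed by a left end. Gluing at any subset of $J$ joins chords into chains running from left to right. Hence the $X$ with $\chi(X)=\chi$ correspond bijectively to subsets of $J$.

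The differential removes one element of the subset in all possible ways, with nonzero coefficients. If $J\neq\emptyset$, fixing an element of $J$ exhibits this complex as the cone of an isomorphism. If $J=\emptyset$, it lies in degree zero. ∎

Put $H_\tau=\mu+\{\tau,\mu\}\in B(\mathcal T)$. By (4.1), $H_\tau=e^{\{\tau,-\}}\mu-d\tau$ is the gauge transform of $\mu$ by $\tau$. It is therefore a Maurer–Cartan element, and
$$d+\{H_\tau,-\}=e^{\{\tau,-\}}\,(d+\{\mu,-\})\,e^{-\{\tau,-\}}. \tag{4.2}$$
Its image $H_r=\mu+\{r,\mu\}$ in $B(\mathsf T)$ is the usual triangular Lie bialgebra structure. It defines a morphism of wheeled props
$$\varphi:\mathsf P\to\mathsf T,\qquad\varphi(H_0)=H_r,$$
which preserves connectedness and loop order.

Both $H_\tau$ and $H_r$ vanish at $x=0$. Setting $x=0$ thus gives quotient complexes $C_\ell(\mathcal T)$ and $C_\ell(\mathsf T)$ of $B_\ell(\mathcal T)$ and $B_\ell(\mathsf T)$. The differential of $C_\ell(\mathcal T)$ is
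$$F\mapsto dF\pm\pi_{ab}\,\partial^a\tau\,\partial^bF. \tag{4.3}$$

**Lemma 4.2.** *For $\ell\geq 2$, the map $C_\ell(\mathcal T)\to C_\ell(\mathsf T)$ is a quasi-isomorphism, and $B_\ell(\mathsf T)$ is acyclic.*

*Proof.* Filter by $m+n$. This descending filtration is complete and starts at zero. Bracketing with $H_\tau$ or $H_r$ raises it strictly. Proposition 4.1 therefore gives the first claim. It also shows that $B_\ell(\mathcal T)\to B_\ell(\mathsf T)$ is a quasi-isomorphism.

By (4.2), it remains to show that $B_\ell(\mathcal T)$ is acyclic for $d+\{\mu,-\}$. This differential preserves $m$, and there are no diagrams with $m=0$. For fixed $m\ge1$, the sum of $k-1$ over the vertices $\tau_k$ equals $\ell+m-1$. So the filtration by the number of $\tau$-vertices is finite.

The associated graded differential is the Chevalley–Eilenberg differential $\{\mu,-\}$. Label the legs of the $\tau$-vertices by $z_1,\dots,z_p$. The associated graded complex is then a direct summand of a finite sum of shifts of complexes $\mathfrak f^{\otimes m}$. Here $\mathfrak f$ is the free graded Lie algebra on an element $x$ of degree 1 and the $z_i$, with differential
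$$x\mapsto\tfrac12[x,x],\qquad z_i\mapsto[x,z_i].$$

The ideal generated by the $z_i$ is free on the elements $\mathrm{ad}_x^nz_i$, $n\geq 0$. The differential sends $\mathrm{ad}_x^nz_i$ to $\mathrm{ad}_x^{n+1}z_i$ for even $n$, and to zero for odd $n$. So this ideal is acyclic. The quotient, spanned by $x$ and $[x,x]$, is also acyclic. Hence $\mathfrak f$ and $\mathfrak f^{\otimes m}$ are acyclic. ∎

## 5. Triangular $r$-matrices detect graph cohomology

**Proposition 5.1.** *Let $\eta\in N$ be a cocycle of loop order $\ell$ and degree at least $-2$. If $\mathrm{ev}_{H_r}(\eta)|_{x=0}$ is exact in $C_\ell(\mathsf T)$, then $\eta$ is exact in $N$.*

*Proof.* A source vertex is never differentiated in $x$. So graphs with a source evaluate to zero at $x=0$, and evaluation at $x=0$ is defined on $N$.

**Step 1: a quotient complex.** Diagrams containing a Lie tree with at least three leaves span a subcomplex of $C_\ell(\mathcal T)$. Let $\overline C$ be the quotient. (A similar quotient appears in [Wo].)

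A diagram in $\overline C$ determines an undirected graph $\Phi$. Its vertices are the $\tau$-vertices, and its edges are the brackets. The remaining legs of $\tau$-vertices go directly to outputs.

Consider the operators $E_{uw}=\pi_{ab}(\xi)\,\partial^a_{(u)}\partial^b_{(w)}$, whose derivatives do not act on $\pi$. They are odd and symmetric in $u,w$. For a graph $\Phi$ with ordered edges and integers $k(w)\ge2$ at its vertices, set
$$\langle\Phi,k\rangle=\Big(\prod_{uw\in E(\Phi)}E_{uw}\Big)\prod_w\tau_{k(w)}(\xi^{(w)})\Big|_{\xi^{(w)}=\xi}.$$
This vanishes if some $k(w)<\mathrm{val}(w)$. Otherwise it is a nonzero multiple of the corresponding diagram.

The Jacobi relation is vacuous in $\overline C$. So the elements $\langle\Phi,k\rangle$ with $k\geq\mathrm{val}$ span $\overline C$, and their only relations are graph isomorphisms and the sign rule for permuting edges. This is the sign rule of $G$.

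By (4.1) and the Leibniz rule, up to a fixed sign,
$$d\langle\Phi,k\rangle=\frac12\sum_w\ \sum_{\Phi'}\ \sum_{k'(w')+k'(w'')=k(w)+1}\langle\Phi',k'\rangle. \tag{5.1}$$
Here $\Phi'$ runs over all ways of distributing the half-edges at $w$ between two new vertices $w',w''$. These are joined by a new edge, placed first, and $k'=k$ at the other vertices. Terms in which a derivative hits $\pi$ contain a longer Lie tree and vanish.

The second term of (4.3) produces only graphs with a univalent vertex.

**Step 2: a chain map to $G$.** Define $\rho:\overline C\to G$ by
$$\rho\langle\Phi,k\rangle=\begin{cases}\Phi&\text{if }\mathrm{val}(w)\ge3\text{ and }k(w)=2\,\mathrm{val}(w)-3\text{ for all }w,\\0&\text{otherwise.}\end{cases}$$
It kills the second term of (4.3).

Suppose a vertex of valence $p$ splits into vertices of valences $p',p''\ge3$. Then $p'+p''=p+2$, so
$$(2p'-3)+(2p''-3)=(2p-3)+1 .$$
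Thus a term of (5.1) can satisfy the condition in the definition of $\rho$ only if $(\Phi,k)$ does. In that case, each splitting into two at least trivalent vertices contributes exactly once. Hence $\rho$ is a chain map.

**Step 3: the composite.** Put $\kappa(\Gamma)=\rho(\mathrm{ev}_{H_\tau}(\Gamma)|_{x=0})$. We have
$$H_\tau=\tfrac12\pi_{ab}x^ax^b\pm x^a\pi_{ab}\,\partial^b\tau .$$
At $x=0$, a vertex with two incoming edges carries the first term. A vertex with one incoming edge carries the second. Any other number of incoming edges gives zero.

Every edge of $\Gamma$ ends at an input of a bracket. In $\overline C$ it therefore cannot start at the output of a bracket. So a vertex with two incoming edges has no outgoing edge, and is a bivalent sink. Consequently $\Gamma$ contributes only if each skeleton vertex has exactly one incoming edge.

In that case each skeleton vertex carries one $\tau$. Each skeleton edge $uw$, whether a single edge or a path $u\to\bullet\leftarrow w$, contributes $\pm E_{uw}$. So the image of $\Gamma$ in $\overline C$ is $\pm\sum_k\langle\Phi,k\rangle$, where $\Phi$ is its skeleton. Therefore $\kappa(\Gamma)=\pm\Phi$, and Lemma 2.2 applies.

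**Conclusion.** By the hypothesis and Lemma 4.2, $\mathrm{ev}_{H_\tau}(\eta)|_{x=0}$ is exact in $C_\ell(\mathcal T)$. Hence $\kappa(\eta)$ is exact, and so is $\eta$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By Proposition 2.1(4), only injectivity remains. Let $\gamma\in D^{st}$ be a cocycle of degree $k\ge0$ such that
$$\mathrm{ev}(\gamma)=\{H_0,\alpha\},\qquad\alpha\in\mathrm{Def}(\mathsf P).$$
Projecting to $B_\ell(\mathsf P)$, we may assume that $\gamma$ and $\alpha$ are connected of loop order $\ell$.

By Proposition 2.1(3), $\gamma=\partial\eta$ for some $\eta\in D$. The image of $\eta$ in $N$ is a cocycle of degree $k-1$. For a suitable sign, $z=\mathrm{ev}(\eta)\pm\alpha$ is a cocycle of $B_\ell(\mathsf P)$. By Lemma 4.2, $\varphi(z)$ is exact in $B_\ell(\mathsf T)$.

Every term of $\alpha$ has an input. So
$$\varphi(z)|_{x=0}=\mathrm{ev}_{H_r}(\eta)|_{x=0},$$
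and this element is exact in $C_\ell(\mathsf T)$. Proposition 5.1 gives $\eta=\partial\zeta+\eta'$ with $\eta'\in D^s$. Hence $\gamma=\partial\eta'$ is exact in $D^s$.

By (3.1), the same argument applies to $T\gamma$. So $\gamma$ is also exact in $D^t$. By Proposition 2.1(4), it is exact in $D^{st}$. ∎

**Proof of Theorem B.** Let $\gamma\in D^{st}$ be a cocycle of degree zero. Then $\mathrm{ev}(\gamma)$ has components only in $\widehat{\mathsf P}(1,2)$ and $\widehat{\mathsf P}(2,1)$, and $\{H_0,\mathrm{ev}(\gamma)\}=0$. The defining relation of $\mathsf P$ is $\{H_0,H_0\}=0$, so
$$X_\gamma(H_0)=-\mathrm{ev}(\gamma)$$
defines a derivation of $\widehat{\mathsf P}$ that raises order. By the Leibniz rule, $\gamma\mapsto X_\gamma$ respects Lie brackets. On $O$ it is the action of [MW1].

For $\alpha\in\widehat{\mathsf P}(1,1)$ of positive order, $\theta_{e^\alpha}$ is the exponential of the derivation $H_0\mapsto\pm\{H_0,\alpha\}$. Hence $\exp X_\gamma$ is inner if and only if $\mathrm{ev}(\gamma)$ is exact in $\mathrm{Def}(\mathsf P)$. By Theorem A, this happens if and only if $\gamma$ is exact.

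The isomorphism of Proposition 2.1(4) is induced by inclusions of dg Lie algebras. We therefore obtain an injective homomorphism
$$GRT_1\times GRT_1=\exp H^0(D^{st})\hookrightarrow\mathrm{Out}_1 .$$

Equation (3.1) gives $tX_\gamma t^{-1}=X_{T\gamma}$. Write $j=t\epsilon$, where $\epsilon$ fixes $\mu$ and negates $\delta$. A connected diagram of loop order $\ell$ with $m$ outputs has $\ell+m-1$ cobrackets. So $\epsilon X_\gamma\epsilon^{-1}=(-1)^\ell X_\gamma$ in loop order $\ell$, and
$$jX_\gamma j^{-1}=X_{\iota\gamma}.$$
Both formulas now follow from Proposition 2.1(4) and $T=(-1)^\ell\iota$. ∎

## 7. Proof of Theorem C

The group $\mathrm{Aut}_1$ acts on quantizations and preserves equivalence. The following lemma is a wheeled version of the uniqueness of dequantization in [EK].

**Lemma 7.1.** *For any quantization $Q$ and any $\theta\in\mathrm{Aut}_1$, one has $\theta Q\sim Q$ if and only if $\theta$ is inner.*

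*Proof.* We have $\theta_aQ=S(a)\cdot Q$, which gives one direction. Conversely, suppose $\theta Q=u\cdot Q$, where $u=\mathrm{id}+u_k+\cdots$ and $u_k$ has order $k\ge1$.

We first show that $\theta$ fixes $\mu$ and $\delta$ modulo order $>k$. If $\theta\neq\mathrm{id}$, let $l$ be the lowest order occurring in $(\theta\mu-\mu,\theta\delta-\delta)$. By the normalization of $Q$, applying $\theta$ changes the pair $(M-M^{op},\Delta-\Delta^{op})$ in order $l$. This pair has no part of order zero, so conjugating by $u$ changes it only in orders $>k$. Hence $l>k$.

It follows that $u\cdot Q=Q$ modulo order $>k$. So $u_k$ is both a derivation and a coderivation of the standard bialgebra $S(V)$. It preserves the primitive part $V$, and is therefore induced by some $\alpha\in\mathsf P(1,1)$ of order $k$.

Put $a=\mathrm{id}+\alpha$, and replace $(\theta,u)$ by $(\theta_a^{-1}\theta,\;S(a)^{-1}u)$. The equation $\theta Q=u\cdot Q$ still holds, and $k$ has increased. Iterate. The product of the successive elements $a$ converges to an element $a_\infty$. By the first step, $\theta_{a_\infty}^{-1}\theta$ fixes $\mu$ and $\delta$ to all orders. ∎

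Theorem B and Lemma 7.1 show that $GRT_1\times GRT_1$ acts freely on equivalence classes of quantizations. By the transitivity theorem of [MW2], the classes of wheel-free quantizations are exactly those of the $Q_{g,g}$. Directly from the definitions,
$$(\theta Q)^\vee=(j\theta j^{-1})Q^\vee,\qquad(\theta Q)^*=(t\theta t^{-1})Q^*. \tag{7.1}$$

**(a)** The quantization $Q_0^\vee$ is wheel-free, so $Q_0^\vee\sim Q_{c,c}$ for some $c\in GRT_1$. Applying $\vee$ four times is the identity. By (7.1), Theorem B and freeness, $c^4=1$. A prounipotent group has no torsion, so $c=1$, in agreement with [EG]. Therefore
$$Q_{g,h}^\vee\sim\theta_{h,g}Q_0^\vee\sim Q_{h,g}.$$

**(b)** This follows from (a), freeness, and the description of the wheel-free classes.

**(c)** Write $Q_0^*\sim Q_{c,c}$. Since $*$ is an involution, (7.1) and freeness give $\bar c\,c=1$. Let $s$ be the unique square root of $c$ in $GRT_1$. Then $\bar s=s^{-1}$, so
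$$Q_{s,s}^*\sim Q_{\bar sc,\bar sc}=Q_{s,s}.$$
Take a wheel-free representative of $Q_{s,s}$ as the new $Q_0$. The claim follows from (7.1) and Theorem B. ∎

**Scope.** As in [MŽ], these results concern universal formulas and universal equivalences. I do not claim that the $Q_{g,h}$ exhaust all quantizations with wheels.
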